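\documentclass[11pt]{iopart}
\usepackage{cite}
\usepackage{amsfonts}

\begin{document}

\title[Ramped fragmented Bose-Hubbard models and twisted models]{The exact solution of ramped fragmented Bose-Hubbard models and twisted models on any bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the fragmented Bose-Hubbard models on an arbitrary bipartite graph when the tunnelling is switched off exponentially in time. For every number of atoms, interaction, bias and ramp rate, we obtain the exact probability of each final population imbalance from each initial level. It is given by an ordered product of Chebyshev polynomials of one tridiagonal matrix. For atoms that start in the lower band we also obtain the final many-body state, as an integral of off-shell Bethe vectors. Twisted models with arbitrary magnetic fluxes generally have different spectra and final states, but we prove that they have the same transition probabilities.
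\end{abstract}

\section{Introduction}

A Bose-Einstein condensate (BEC) is fragmented in the laboratory by raising barriers until the tunnelling between the wells dies out \cite{Shin,Esteve}. A standard model of this process is a Bose-Hubbard Hamiltonian with tunnelling proportional to $e^{-\gamma t}$. The number fluctuations left by such a ramp have been estimated with harmonic, variational and large-filling approximations \cite{Leggett,Javanainen,Pezze,Schutzhold}. Experiments can also thread a lattice with magnetic flux \cite{Atala}, and an optical cavity can produce an interaction quadratic in the imbalance between two sublattices \cite{Landig}.

With this interaction the \emph{static} problem is solvable. Santos Filho \cite{Santos} applied the algebraic Bethe ansatz to BECs on the complete bipartite graph $K_{n,m}$ with a tunnelling matrix of rank one, and showed that twists by local gauge transformations preserve the spectrum. Conserved operators and Bethe states for all sectors of the rank-one models are given in \cite{Ymai}. Links \cite{Links17} solved a multi-species double well using an $r$-matrix of Skrypnyk \cite{Skrypnyk09}. Passing to normal modes extends that solution to bipartite graphs with any real symmetric tunnelling matrix \cite{Links21,Isaac,Links25}, and cube networks are treated in \cite{Bennett}. In all these works the couplings are constant in time.

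Here we allow any complex $n\times m$ tunnelling matrix, multiplied by $e^{-\gamma t}$ with any $\gamma>0$, and solve the fragmentation process itself. We obtain three results, exact for every number of atoms.
\begin{enumerate}
\item Formula (\ref{main}) gives the distribution of the final imbalance, and hence of the final energy, for every initial level. It involves the tunnelling matrix only through the \emph{order} of its singular values. Thus the transition probabilities are unchanged by fluxes that no gauge transformation removes.
\item For atoms that start in the lower band, the distribution is the product (\ref{law}), which is the same on every graph. The final many-body state is the Bethe integral (\ref{final}).
\item For an initial ideal gas at any temperature, the distribution is the product of resolvents (\ref{thermal}).
\end{enumerate}
We know of no earlier exact transition probabilities for these networks.

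The method builds on several known ideas. Embedding a time-dependent Schr\"odinger equation in a compatible system, and then separating the transitions, is the approach of \cite{Sinitsyn,Yuzbashyan}. Separated and coincident levels are compared in \cite{Suzuki}. Integrals of off-shell Bethe vectors solve Knizhnik-Zamolodchikov equations \cite{SV,Babujian,Skrypnyk10} and have been applied to pairing models with coupling $1/t$ \cite{Yuzbashyan,Barik,Kattel}. Those models conserve the total spin projection, whereas here its distribution is the unknown. Systems of our type are cyclotomic Knizhnik-Zamolodchikov equations with an irregular singularity, whose Stokes matrices are studied in \cite{Xu}. For one pair of modes the equation is of quantum Painlev\'e III type, with integral solutions in \cite{Nagoya}. To treat multiply occupied modes we prove that the transition probabilities define a homomorphism from the representation ring of $su(2)$ to difference operators. A homomorphism of this kind occurs for traces of intertwiners in \cite{EV}.

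Section 2 collects the tools. Sections 3 and 4 define the fragmented and twisted models, and sections 5 and 6 solve them. Section 7 is a summary.

\section{Off-shell Bethe ansatz method}

Let $W_1,\ldots,W_r$ be finite-dimensional unitary $su(2)$ modules. Their Hermitian generators obey $[X_\alpha,Y_\alpha]=2iZ_\alpha$ and its cyclic permutations. We put $S^\pm_\alpha=(X_\alpha\pm iY_\alpha)/2$ and write $X,Y,Z$ for the sums over $\alpha$. The irreducible module of dimension $L+1$ is $V_L$.

Let $\theta$ lie in the chamber $\theta_1<\cdots<\theta_r$, and write $\theta_{\alpha\beta}=\theta_\alpha-\theta_\beta$, $x_\alpha=e^{\theta_\alpha}$ and $\partial_\alpha=\partial/\partial\theta_\alpha$. The hyperbolic Gaudin operators
\begin{equation}
R_\alpha=\sum_{\beta\neq\alpha}\frac{X_\alpha X_\beta+Y_\alpha Y_\beta+\cosh\theta_{\alpha\beta}\,Z_\alpha Z_\beta}{\sinh\theta_{\alpha\beta}}
\end{equation}
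commute with each other and with $Z$, and their sum is zero \cite{Gaudin}. For real $g$ and $h$ define
\begin{eqnarray}
G_\alpha=\Big(h+\frac g2Z\Big)Z_\alpha+\frac g2R_\alpha,\qquad H_\alpha=G_\alpha-x_\alpha X_\alpha,\\
\mathcal K=\sum_\alpha G_\alpha=hZ+\frac g2Z^2 .
\end{eqnarray}
The $G_\alpha$ commute because $[Z_\alpha,R_\beta]=[Z_\beta,R_\alpha]$. The $H_\alpha$ are the conserved operators of \cite{Links17}. They commute because, for $\alpha\ne\beta$,
\begin{equation}
x_\alpha[X_\alpha,G_\beta]=2ig\,x_\alpha x_\beta\,\frac{x_\alpha Z_\alpha Y_\beta-x_\beta Y_\alpha Z_\beta}{x_\beta^2-x_\alpha^2}
\end{equation}
is symmetric in $\alpha$ and $\beta$. Also $\partial_\beta R_\alpha=\partial_\alpha R_\beta$. Hence each of the systems
\begin{eqnarray}
\partial_\alpha\Psi=iH_\alpha\Psi,\qquad\alpha=1,\ldots,r,\label{KZ1}\\
\partial_\alpha\Phi=iG_\alpha\Phi,\qquad\alpha=1,\ldots,r,\label{KZ0}
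\end{eqnarray}
is compatible. A solution is fixed on the whole chamber by its value at one point, and its norm is constant.

\paragraph{Bethe integrals.}
Take $W_\alpha=V_{L_\alpha}$, with the product $|\Omega\rangle$ of the lowest $Z_\alpha$ eigenvectors as pseudovacuum. With $f_\alpha(s)=1/\cosh(s-\theta_\alpha)$ and $q_\alpha(s)=\tanh(s-\theta_\alpha)$, let
\begin{equation}
C(s)=\sum_\alpha f_\alpha(s)S_\alpha^+,\qquad|\vec s\,\rangle=\prod_{a=1}^kC(s_a)|\Omega\rangle .
\end{equation}
Let $|\vec s;a,\alpha\rangle$ be $|\vec s\,\rangle$ with $C(s_a)$ replaced by $f_\alpha(s_a)S^+_\alpha$. The identities
\begin{eqnarray}
f_\alpha(s)\cosh\theta_{\alpha\beta}-f_\beta(s)=f_\alpha(s)q_\beta(s)\sinh\theta_{\alpha\beta},\nonumber\\
f_\alpha(s')\cosh(s-s')-f_\alpha(s)=f_\alpha(s')q_\alpha(s)\sinh(s-s')\nonumber
\end{eqnarray}
give
\begin{eqnarray}
[R_\alpha,C(s)]=2f_\alpha(s)S_\alpha^+\sum_\beta q_\beta(s)Z_\beta-2q_\alpha(s)C(s)Z_\alpha,\\
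{}[[R_\alpha,C(s)],C(s')]=4\coth(s-s')\,S_\alpha^+\big(f_\alpha(s)C(s')-f_\alpha(s')C(s)\big).
\end{eqnarray}
Moving $G_\alpha$ to the pseudovacuum, we find
\begin{equation}
G_\alpha|\vec s\,\rangle=(\partial_\alpha\mathcal Y)|\vec s\,\rangle+\sum_a\frac{\partial\mathcal Y}{\partial s_a}|\vec s;a,\alpha\rangle,
\end{equation}
where, with $\kappa=h+\frac g2(2k-\sum_\alpha L_\alpha)$,
\begin{eqnarray}
\mathcal Y&=&\kappa\Big(2\sum_as_a-\sum_\alpha L_\alpha\theta_\alpha\Big)+\frac g2\sum_{\alpha<\beta}L_\alpha L_\beta\ln(2\sinh\theta_{\beta\alpha})\nonumber\\
&&-g\sum_{a,\alpha}L_\alpha\ln\big(2\cosh(s_a-\theta_\alpha)\big)+2g\sum_{a<b}\ln|2\sinh(s_a-s_b)| .\label{Y}
\end{eqnarray}
Since $f_\alpha$ depends only on $s-\theta_\alpha$, it follows that
\begin{equation}
(\partial_\alpha-iG_\alpha)\big(e^{i\mathcal Y}|\vec s\,\rangle\big)=-\sum_a\frac{\partial}{\partial s_a}\big(e^{i\mathcal Y}|\vec s;a,\alpha\rangle\big).\label{total}
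\end{equation}
Therefore
\begin{equation}
|I_k\rangle=\frac1{k!}\int_{\mathbb R^k}e^{i\mathcal Y}|\vec s\,\rangle\,d^ks\label{Ik}
\end{equation}
solves (\ref{KZ0}). To justify this, note that (\ref{Ik}) and its $\theta$ derivatives are analytic in $g$ in a strip around the real axis. For small $\mathrm{Im}\,g<0$, the functions differentiated on the right of (\ref{total}) are absolutely continuous in $s_a$ and decay exponentially, so that side integrates to zero. Analyticity then gives (\ref{KZ0}) for real $g$.

\paragraph{An averaging estimate.}
Let $F(s)$ and $F_0(s)$ be unitary solutions of
\[
F'=i(\mathcal B-e^s\mathcal A)F,\qquad F_0'=i(\mathcal B_0-e^s\mathcal A)F_0,
\]
where $\mathcal A,\mathcal B(s),\mathcal B_0(s)$ are Hermitian and $\mathcal A$ is constant. Suppose that $\mathcal B-\mathcal B_0=\sum_jO_j(s)$, where $[\mathcal A,O_j]=\omega_jO_j$ and the \emph{frequencies} $\omega_j$ are nonzero. With $\mathcal L=\sum_jO_j/\omega_j$, differentiation gives
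\[
\big(F_0^\dagger(1-e^{-s}\mathcal L)F\big)'=e^{-s}F_0^\dagger(\mathcal L-\mathcal L'-i\mathcal L\mathcal B+i\mathcal B_0\mathcal L)F .
\]
If $\|\mathcal B\|,\|\mathcal B_0\|\le b$ and $\|\mathcal L\|,\|\mathcal L'\|\le\ell$ on $[s_1,s_2]$, then
\begin{equation}
\|(F_0^\dagger F)(s_2)-(F_0^\dagger F)(s_1)\|\le(4+2b)\,\ell\,e^{-s_1}.\label{avg}
\end{equation}
We will read off the frequencies from two facts. The operators $Y_\alpha$ and $Z_\alpha$ shift $X_\alpha$ by $\pm2$, and $Z_\alpha^2-Y_\alpha^2$ shifts it by $\pm4$. The same holds for the total operators.

\section{The fragmented model}

We consider boson modes $\hat a_1,\ldots,\hat a_n$ and $\hat b_1,\ldots,\hat b_m$ on the two parts of a bipartite graph. Let $\hat N_a$ and $\hat N_b$ count the atoms on each part, and put $\hat N=\hat N_a+\hat N_b$ and $\hat D=\hat N_a-\hat N_b$. The Hamiltonian is
\begin{eqnarray}
\hat H(t)=U\hat D^2+\mu\hat D+e^{-\gamma t}\hat H_J,\label{H}\\
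\hat H_J=-\sum_{j=1}^n\sum_{k=1}^m\big(J_{jk}\hat a_j^\dagger\hat b_k+\bar J_{jk}\hat b_k^\dagger\hat a_j\big).
\end{eqnarray}
The interaction $U$ and bias $\mu$ are real, and $\gamma>0$. In the fragmented model $J$ is any real matrix. The number $\hat N$ is conserved, and adding a function of it changes only a phase. Up to such a function, the solved model of \cite{Santos} is the case $\gamma=0$ with $J$ of rank one. In the notation of that paper, $U=-\xi_0\eta^2/4$, $\mu=-\xi_0\eta(\sum_j\omega_{aj}+\sum_k\omega_{bk})/2$ and $J_{jk}=-\xi_0s_{aj}t_{bk}$.

We pass to normal modes as in \cite{Links21,Links25}, now using the singular value decomposition. Let $\epsilon_1<\cdots<\epsilon_r$ be the distinct nonzero singular values of $J$, with multiplicities $m_\alpha$. There are orthonormal modes $\hat A_{\alpha l}$ on the first part and $\hat B_{\alpha l}$ on the second such that
\begin{equation}
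\hat H_J=-\sum_\alpha\epsilon_\alpha X_\alpha,\qquad S_\alpha^+=\sum_{l=1}^{m_\alpha}\hat A_{\alpha l}^\dagger\hat B_{\alpha l},\qquad\hat D=\hat D_0+Z .\label{modes}
\end{equation}
Here $\hat D_0$ is the imbalance of the remaining zero modes, and it is conserved. We call the modes $(\hat A_{\alpha l}\pm\hat B_{\alpha l})/\sqrt2$ the lower ($+$) and upper ($-$) bands.

The $N$-atom space is an orthogonal sum of invariant blocks $V_{L_1}\otimes\cdots\otimes V_{L_r}$, on each of which $\hat D_0$ is an integer $d$. A block has the basis
\begin{equation}
|d,\vec L,\vec M\rangle,\qquad X_\alpha=M_\alpha\in\{L_\alpha,L_\alpha-2,\ldots,-L_\alpha\}.\label{in}
\end{equation}
These are the initial levels, and together they span the state space. When $m_\alpha=1$, the label $L_\alpha$ is the number of atoms in the pair of modes $\alpha$, and $(L_\alpha+M_\alpha)/2$ of them are in the lower band.

Introduce
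\begin{equation}
\tau=-\gamma t,\qquad x_\alpha=e^{\theta_\alpha}=\frac{\epsilon_\alpha}\gamma,\qquad g=\frac{2U}\gamma,\qquad h_j=\frac{\mu+2Uj}{\gamma}\quad(j\in\mathbb Z).
\end{equation}
After a constant energy is removed, the Schr\"odinger equation in a block is
\begin{equation}
\frac{d\psi}{d\tau}=i\Big(\mathcal K-e^\tau\sum_\alpha x_\alpha X_\alpha\Big)\psi=i\sum_\alpha H_\alpha(\theta+\tau)\psi,\qquad h=h_d,\label{S}
\end{equation}
where $\theta+\tau$ means that $\tau$ is added to every coordinate. So the evolution is the restriction of (\ref{KZ1}) to a line.

We seek the probability $P(D|d,\vec L,\vec M)$ that a system prepared in (\ref{in}) at time $t_0\to-\infty$ has $\hat D=D$ at $t\to+\infty$. Under the substitution $t'=-e^{-\gamma t}/\gamma$, the same probability describes constant tunnelling with interaction and bias growing as $1/|t'|$.

\section{The twisted model}

The twisted model is (\ref{H}) with
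\begin{equation}
J_{jk}\rightarrow J_{jk}e^{-i\phi_{jk}},\label{twist}
\end{equation}
where the $\phi_{jk}$ are arbitrary. The twists of \cite{Santos} have $\phi_{jk}=\phi_{aj}-\phi_{bk}$, so the flux through every cycle vanishes and the spectrum is unchanged.

A nonzero flux does change the spectrum. On $K_{2,2}$ with equal amplitudes $J_0>0$ and flux $0\le\phi\le\pi$, the singular values are
\begin{equation}
2J_0\sin(\phi/4),\qquad2J_0\cos(\phi/4).\label{square}
\end{equation}
Any $\phi>0$ takes this model out of the rank-one family. The singular value decomposition applies to complex matrices as well, so (\ref{modes})--(\ref{S}) hold for every twisted model, with flux-dependent modes and singular values.

\section{Exact solution of the fragmented model}

We study (\ref{S}) for arbitrary modules $W_\alpha$, including reducible ones, and for every integer $d$. Constants in error terms may depend on the modules, on $g$ and on $h$.

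\paragraph{The incoming solution.}
Let $Q_\alpha=\frac g4(Y_\alpha^2+Z_\alpha^2)$, which commutes with $X_\alpha$, and let
\begin{equation}
E(\theta)=\exp i\Big[\sum_\alpha(\theta_\alpha Q_\alpha-x_\alpha X_\alpha)+\frac g2\sum_{\alpha<\beta}X_\alpha X_\beta\ln\tanh\frac{\theta_{\beta\alpha}}2\Big].
\end{equation}
Apply (\ref{avg}) to (\ref{S}), with $\mathcal A=\sum x_\alpha X_\alpha$, $\mathcal B=\mathcal K$, $\mathcal B_0=\sum Q_\alpha$ and $F_0=E(\theta+\tau)$. The frequencies are $\pm2x_\alpha$, $\pm4x_\alpha$ and $\pm2x_\alpha\pm2x_\beta$ with $\alpha\ne\beta$, and none vanishes. Hence each line carries a unique unitary solution with
\begin{equation}
\Psi(\theta+\tau)=E(\theta+\tau)+O(e^{-\tau}),\qquad\tau\to+\infty .\label{incoming}
\end{equation}
The vectors (\ref{in}) are eigenvectors of $E$. Preparing one of them at time $t_0$ therefore produces $\Psi(\theta+\tau)|d,\vec L,\vec M\rangle$, up to a phase and an error $O(e^{\gamma t_0})$.

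The function $\Psi$ solves the whole system (\ref{KZ1}). Indeed, let $\tilde\Psi$ be the solution of (\ref{KZ1}) that agrees with $\Psi$ on the line through $\theta$, and let $\tilde\theta$ differ from $\theta$ only in coordinate $\alpha$. On the segment from $\theta+\tau$ to $\tilde\theta+\tau$, use that coordinate as $s$ in (\ref{avg}), with $F=\tilde\Psi$, $F_0=E$ and
\[
\mathcal A=X_\alpha,\qquad\mathcal B=G_\alpha,\qquad\mathcal B_0=Q_\alpha+\frac g2\sum_{\beta\ne\alpha}\frac{X_\alpha X_\beta}{\sinh\theta_{\alpha\beta}} .
\]
The frequencies are $\pm2$ and $\pm4$, and the bounds $b,\ell$ do not depend on $\tau$. Thus $\tilde\Psi$ satisfies (\ref{incoming}) on the line through $\tilde\theta$, and equals $\Psi$ there. Finitely many such moves join any two points of the chamber.

\paragraph{Independence of the tunnelling amplitudes.}
The tunnelling term is integrable as $\tau\to-\infty$. So there is a unitary scattering matrix $\mathcal S(\theta)$ with
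\begin{equation}
\|e^{-i\tau\mathcal K}\Psi(\theta+\tau)-\mathcal S(\theta)\|\le e^\tau\sum_\alpha x_\alpha\|X_\alpha\| .\label{out}
\end{equation}
The $G_\alpha$ commute with $\mathcal K$ and are unchanged by $\theta\to\theta+\tau$. Taking the limit in (\ref{KZ1}), which is locally uniform in $\theta$, shows that $\mathcal S$ solves (\ref{KZ0}). Let $\chi_D$ be the projector on $d+Z=D$. It commutes with the Hermitian operators $G_\alpha$, so
\begin{equation}
\Pi_{W_1,\ldots,W_r}(D,d)=\mathcal S^\dagger\chi_D\,\mathcal S\label{Pi}
\end{equation}
is independent of $\theta$. Its diagonal elements in the basis (\ref{in}) are the required probabilities.

\paragraph{Separation of the modules.}
Fix $\theta_<=(\theta_1,\ldots,\theta_{r-1})$ and let $\theta_r=2\rho\to\infty$. The subscript $<$ will refer to the system of the first $r-1$ modules, and the subscript $r$ to the last module alone. We have
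\[
\mathcal K=\mathcal K_<+(h+gZ_<)Z_r+\frac g2Z_r^2 .
\]
For $\tau\ge-\rho$, apply (\ref{avg}) to (\ref{S}) with $\mathcal B_0=\mathcal K_<+Q_r$ and $F_0=E_r(2\rho+\tau)\Psi_<(\theta_<+\tau)$. Every frequency has modulus at least $2x_r-2x_{r-1}$, so $\ell=O(e^{-2\rho})$. By (\ref{incoming}), the limit of $F_0^\dagger\Psi$ as $\tau\to\infty$ is $1+O(e^{-2\rho})$. Consequently
\begin{eqnarray}
\Psi(\theta-\rho)&=&E_r(\rho)\Psi_<(\theta_<-\rho)+O(e^{-\rho})\nonumber\\
&=&\Psi_r(\rho;h+gZ_<)\,e^{-i\rho\mathcal K_<}\mathcal S_<+O(e^{-\rho}).
\end{eqnarray}
The second line uses (\ref{incoming}) for the last module, with the indicated value of the bias, and (\ref{out}) for the others.

For $\tau\le-\rho$, the tunnelling terms with $\alpha<r$ have integrated norm $O(e^{-\rho})$. If they are omitted, (\ref{S}) is solved exactly by $\Psi_r(2\rho+\tau;h+gZ_<)e^{i\tau\mathcal K_<}\mathcal S_<$. Hence
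\begin{equation}
\mathcal S(\theta)=\mathcal S_r(\theta_r;h+gZ_<)\,\mathcal S_<(\theta_<)+O(e^{-\theta_r/2}).\label{sep}
\end{equation}
Insert this in (\ref{Pi}). All the operators $\Pi$ are independent of $\theta$, so the error drops out. By induction on $r$,
\begin{equation}
\Pi_{W_1,\ldots,W_r}(D,d)=\sum_{d_1,\ldots,d_{r-1}}\;\bigotimes_{\alpha=1}^r\Pi_{W_\alpha}(d_\alpha,d_{\alpha-1}),\label{fact}
\end{equation}
where $d_0=d$ and $d_r=D$.

\paragraph{Fusion of the modules.}
To a single module $W$ we associate the band matrix, indexed by the integers,
\begin{equation}
\mathsf T_W(z)_{D,d}=\mathrm{tr}_W\big[z^X\Pi_W(D,d)\big].\label{TW}
\end{equation}
It is additive under direct sums, and $\mathsf T_{V_0}=1$. We claim that
\begin{equation}
\mathsf T_{W_1\otimes W_2}(z)=\mathsf T_{W_2}(z)\,\mathsf T_{W_1}(z).\label{ring}
\end{equation}
This needs an argument, because individual probabilities jump when two singular values meet. Both sides are Laurent polynomials, so we may take $|z|=1$.

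Let $x_1=1$ and $x_2=1+\lambda$, with $0\le\lambda\le1$. For $\lambda>0$, let $F_\lambda(\tau)$ and $\Pi_\lambda$ be the incoming solution and the operator (\ref{Pi}) of the two modules. For $\lambda=0$, let them be those of the single module $W_1\otimes W_2$. In both cases $F_\lambda$ solves (\ref{S}) on the same space.

Apply (\ref{avg}) with $\mathcal B_0=\frac g4(Y^2+Z^2)$. Then $\mathcal K-\mathcal B_0=hZ+\frac g4(Z^2-Y^2)$ has only the frequencies $\pm2x_\alpha$ and $\pm2(x_\alpha+x_\beta)$, so the estimate is uniform in $\lambda$. The comparison solution that equals $1$ at $\tau=0$ commutes with $X$, and so does $E$. It follows that
\[
\|[F_\lambda(\tau),z^X]\|=O(e^{-\tau})\quad\mbox{uniformly in }\lambda .
\]
Write $\Pi_\lambda=F_\lambda(\tau)^\dagger\,\Xi_\lambda(\tau)F_\lambda(\tau)$. Here $\Xi_\lambda(\tau)$ is the projector $\chi_D$ transported by (\ref{S}) from $-\infty$ to $\tau$. Duhamel's formula gives $\|\Xi_\lambda(\tau)-\Xi_0(\tau)\|\le2\lambda e^\tau\|X_2\|$. By cyclicity of the trace,
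\[
\mathrm{tr}[z^X\Pi_\lambda]-\mathrm{tr}[z^X\Pi_0]=O(e^{-\tau}+\lambda e^\tau).
\]
The left side does not depend on $\tau$ or on $\lambda>0$. Choosing $e^\tau=\lambda^{-1/2}$ and letting $\lambda\to0$ shows that it vanishes. Together with (\ref{fact}), this proves (\ref{ring}).

Write $\mathsf T_L=\mathsf T_{V_L}$ and $\mathsf T=\mathsf T_1$. The rule $V_L\otimes V_1=V_{L+1}\oplus V_{L-1}$ now gives $\mathsf T_{L+1}=\mathsf T\,\mathsf T_L-\mathsf T_{L-1}$. Thus $\mathsf T_L$ is the Chebyshev polynomial of the second kind evaluated at $\mathsf T/2$,
\begin{equation}
\mathsf T_L(z)=\sum_{0\le j\le L/2}(-1)^j{L-j\choose j}\mathsf T(z)^{L-2j}.\label{cheb}
\end{equation}

\paragraph{One atom.}
For $V_1$, equation (\ref{S}) is the two-level problem of Demkov \cite{Demkov}. Let $|+\rangle$ be the vector with $X=1$ and both components $1/\sqrt2$. The component of $\Psi(\theta)|+\rangle$ with $Z=\sigma=\pm1$ is
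\[
e^{ig\theta/2}\sqrt{\xi/\pi}\;\mathrm K_{\frac12-i\sigma h}(\xi),\qquad\xi=ie^\theta .
\]
This follows from the Bessel relation $\mathrm K_\nu'=-\mathrm K_{1-\nu}-(\nu/\xi)\mathrm K_\nu$ and from $\mathrm K_\nu\sim\sqrt{\pi/(2\xi)}\,e^{-\xi}$ at infinity. Near zero, $\mathrm K_\nu\sim\frac12\Gamma(\nu)(\xi/2)^{-\nu}$. Therefore
\begin{equation}
\langle\sigma|\mathcal S|+\rangle=e^{i\theta(\sigma h+g/2)}\mathsf a(\sigma h),\qquad\mathsf a(y)=\frac{2^{-iy}e^{-\pi y/2}}{\sqrt{2\pi}}\,\Gamma\Big(\frac12-iy\Big).\label{demkov}
\end{equation}
We have $|\mathsf a(y)|^2=(1-\tanh\pi y)/2$, and unitarity gives the probabilities for $X=-1$. The nonzero entries of $\mathsf T$ are thus
\begin{equation}
\mathsf T(z)_{j\pm1,j}=\frac{z+z^{-1}}2\mp\frac{z-z^{-1}}2\tanh\frac{\pi(\mu+2Uj)}\gamma .\label{T}
\end{equation}

\paragraph{The transition probabilities.}
The eigenvalues of $X$ on $V_L$ are simple, so the coefficients of (\ref{TW}) are individual probabilities. Equation (\ref{fact}) now gives our main result. \emph{For every $J$, $U$, $\mu$ and $\gamma>0$, and every initial level (\ref{in}),}
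\begin{equation}
P(D|d,\vec L,\vec M)=[z_1^{M_1}\cdots z_r^{M_r}]\;\big(\mathsf T_{L_r}(z_r)\cdots\mathsf T_{L_1}(z_1)\big)_{D,d}\,,\label{main}
\end{equation}
\emph{where the bracket extracts a coefficient and $\mathsf T_L$ is given by (\ref{cheb}) and (\ref{T}).} The factors act in order of increasing singular value. The formula is exact however close these values are.

For example, take two atoms and $\mu=d=0$. If they occupy different pairs, with $\epsilon_1<\epsilon_2$, then $P(D=0)=(1+M_2\tanh\pi g)/2$. Only the band of the atom with the larger singular value matters. If they occupy the two bands of one pair, then $P(D=0)=0$.

\paragraph{Atoms in the lower band.}
Suppose that all $N$ atoms start in the lower band, so that $d=0$, $M_\alpha=L_\alpha$ and $\sum L_\alpha=N$. The coefficient of $z^L$ in $\mathsf T_L$ is $\mathsf p^L$, where
\begin{equation}
\mathsf p_{j\pm1,j}=\frac{e^{\mp\pi h_j}}{2\cosh\pi h_j}.\label{walk}
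\end{equation}
Hence $P(D)=(\mathsf p^N)_{D,0}$ is the law of an $N$-step random walk.

Along every path from $0$ to $D=2k-N$, the numerators in (\ref{walk}) multiply to $e^{-\pi\mathcal E_D}$, where
\[
\mathcal E_D=h_0D+\frac g2(D^2-N).
\]
Let $\Sigma_N(k)$ be the sum over these paths of the products of the factors $1/\cosh\pi h_j$. It obeys
\[
\Sigma_{N+1}(k)=\frac{\Sigma_N(k)}{\cosh\pi h_{2k-N}}+\frac{\Sigma_N(k-1)}{\cosh\pi h_{2k-2-N}} .
\]
We solve this by induction, using
\[
\sinh u\cosh(y+u)+\sinh v\cosh(y-v)=\sinh(u+v)\cosh(y+u-v)
\]
at $y=\pi h_0$, $u=\pi gk$ and $v=\pi g(N+1-k)$. The result is
\begin{equation}
P(D)=\frac{e^{-\pi\mathcal E_D}\cosh\pi h_D}{2^N\prod_{j=k-N}^{k}\cosh\pi h_j}\;\prod_{j=1}^k\frac{\sinh\pi g(N-k+j)}{\sinh\pi gj},\label{law}
\end{equation}
understood as a limit when $g=0$. Different occupations of the pairs of modes lie in orthogonal subspaces, each invariant under $\hat H(t)$ and $\hat D$. So (\ref{law}) holds for \emph{every} pure or mixed state of $N$ atoms in the lower band.

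To compare with the approximate theories, let $\mu=0$ and $g=\nu/N$ with $\nu$ fixed. The position $D_l$ of the walk obeys
\begin{eqnarray}
\langle D_{l+1}^2\rangle=\langle D_l^2+1-2D_l\tanh\pi gD_l\rangle,\nonumber\\
\langle D_{l+1}^4\rangle=\langle D_l^4+6D_l^2+1-4(D_l^3+D_l)\tanh\pi gD_l\rangle .\nonumber
\end{eqnarray}
From $|\tanh y|\le|y|$ we get $\langle D_l^2\rangle=O(N)$ and $\langle D_l^4\rangle=O(N^2)$ for $l\le N$. Then $|y-\tanh y|\le|y|^3/3$ gives $\langle D_{l+1}^2\rangle=(1-2\pi\nu/N)\langle D_l^2\rangle+1+O(1/N)$, and so
\begin{equation}
\langle D^2\rangle=N\,\frac{1-e^{-2\pi\nu}}{2\pi\nu}+O(1).
\end{equation}
The same function of $\nu$ was found for on-site number fluctuations by a large-filling expansion in \cite{Schutzhold}.

\paragraph{The final state.}
We now find the amplitudes for an initial Fock state in the lower band. First take $N$ copies of $V_1$ with distinct $\theta_\alpha$. Label the $Z_\alpha$ basis by signs $\sigma_\alpha$, of which $k$ are positive, and put
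\[
j_\alpha=\sum_{\beta<\alpha}\sigma_\beta,\qquad\Theta=\sum_\alpha\theta_\alpha(\sigma_\alpha h_{j_\alpha}+g/2).
\]
Iterating (\ref{sep}) gives a sequence of points $\theta$, with all gaps tending to infinity, along which
\begin{equation}
\langle\vec\sigma|\mathcal S|+\cdots+\rangle=e^{i\Theta}\prod_\alpha\mathsf a(\sigma_\alpha h_{j_\alpha})+o(1).\label{as1}
\end{equation}

By the symmetry of $\mathcal Y$, the same component of $|I_k\rangle$ is the integral of $e^{i\mathcal Y}\prod_{\sigma_\alpha=1}f_\alpha(s_\alpha)$, with one variable for each positive sign. Put $s_\alpha=\theta_\alpha+u_\alpha$. At fixed $u$, as the gaps grow, (\ref{Y}) becomes
\[
\mathcal Y=\Theta+\sum_{\sigma_\alpha=1}\big[(2h_{j_\alpha}+g)u_\alpha-g\ln(2\cosh u_\alpha)\big]+o(1).
\]
Dominated convergence and Euler's beta integral give
\begin{equation}
\langle\vec\sigma|I_k\rangle=e^{i\Theta}\prod_{\sigma_\alpha=1}\frac{\Gamma(\frac12+ih_{j_\alpha+1})\,\Gamma(\frac12-ih_{j_\alpha})}{\Gamma(1+ig)}+o(1).\label{as2}
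\end{equation}

Define $w_j$ for all integers $j$ by $w_0=1$ and $w_{j-1}=\Gamma(\frac12+ih_j)\,w_j$. In the ratio of the products in (\ref{as1}) and (\ref{as2}), the Gamma functions containing $h$ contribute $w_{j\pm1}/w_j$ for each step $j\to j\pm1$. These factors telescope. The ratio therefore depends only on $k$, and equals
\begin{equation}
c_k=(2\pi)^{-N/2}\,2^{-i\mathcal E_D}e^{-\pi\mathcal E_D/2}\,\Gamma(1+ig)^k\,w_D,\qquad D=2k-N .\label{ck}
\end{equation}
The vector $\mathcal S|+\cdots+\rangle-\sum_kc_k|I_k\rangle$ solves (\ref{KZ0}), so its norm is constant. It tends to zero along our sequence, and hence vanishes identically.

It remains to let some of the $\theta_\alpha$ coincide. Use (\ref{avg}) once more with $\mathcal B_0=\frac g4(Y^2+Z^2)$, which has $|+\cdots+\rangle$ as an eigenvector with eigenvalue $gN/2$. All frequencies have modulus at least $2\min x_\alpha$. Thus for every $\theta\in\mathbb R^N$, equation (\ref{S}) has a solution
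\[
\exp i\Big(\frac{gN\tau}2-e^\tau\sum_\alpha x_\alpha\Big)\,|+\cdots+\rangle+O(e^{-\tau}),
\]
with an error that is locally uniform in $\theta$. The bound in (\ref{out}) is also locally uniform, so the outgoing vector of this solution is continuous on $\mathbb R^N$. The integrals (\ref{Ik}) are continuous too, once the second term of (\ref{Y}), which is a common phase, is removed. When $L_\alpha$ coordinates coincide, the corresponding vectors lie in the symmetric submodule $V_{L_\alpha}$, and the integrals become those of section 2 for that module.

In terms of bosons the result reads as follows. \emph{Let the initial Fock state have $N_{\alpha l}$ atoms in the mode $(\hat A_{\alpha l}+\hat B_{\alpha l})/\sqrt2$ and no others, and put $L_\alpha=\sum_lN_{\alpha l}$. As $t\to\infty$ the state is $e^{-it(U\hat D^2+\mu\hat D)}|\Psi_{\rm out}\rangle+O(e^{-\gamma t})$, where, up to one overall phase,}
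\begin{equation}
\fl|\Psi_{\rm out}\rangle=\sum_{k=0}^N\frac{c_k}{k!}\int_{\mathbb R^k}d^ks\;e^{i\mathcal Y}\prod_{a=1}^k\Big[\sum_{\alpha,l}\frac{\hat A_{\alpha l}^\dagger\hat B_{\alpha l}}{\cosh(s_a-\theta_\alpha)}\Big]\prod_{\alpha,l}\frac{(\hat B_{\alpha l}^\dagger)^{N_{\alpha l}}}{\sqrt{N_{\alpha l}!}}\,|0\rangle .\label{final}
\end{equation}
Here $\mathcal Y$ is (\ref{Y}) with $h=\mu/\gamma$, and $c_k$ is (\ref{ck}). The vector (\ref{final}) has norm one.

\section{Exact solution of the twisted model}

Section 5 used only (\ref{modes})--(\ref{S}), which hold for complex $J$. Formulae (\ref{main}), (\ref{law}) and (\ref{final}) therefore solve every twisted model (\ref{twist}).

The right side of (\ref{main}) contains neither the normal modes nor the singular values. So \emph{any two models with the same $U/\gamma$ and $\mu/\gamma$ have the same transition probabilities from levels with the same labels $(d,\vec L,\vec M)$, whatever their graphs, amplitudes and fluxes.} In the example (\ref{square}), every transition probability is constant on $0<\phi<\pi$, although the spectrum varies. The probabilities can change only where a singular value meets another one or zero. For atoms in the lower band the labels play no role, and (\ref{law}) holds at every flux. The final state (\ref{final}) does depend on the fluxes, through the modes and the $\theta_\alpha$.

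Finally, let the initial state be the ideal gas with density matrix proportional to $\zeta^{\hat N}e^{-\beta_0\hat H_J}$, where $\beta_0\ge0$ and $0<\zeta<e^{-\beta_0\epsilon_r}$. This state commutes with $E$. At fixed numbers of atoms $N_{\alpha l}$ in the pairs of modes, apply (\ref{fact}) and (\ref{ring}) to $W_\alpha=\bigotimes_lV_{N_{\alpha l}}$, with $z_\alpha=e^{\beta_0\epsilon_\alpha}$. Summing over $N_{\alpha l}$ gives one factor $\sum_L\zeta^L\mathsf T_L(z_\alpha)$ for each pair.

By (\ref{TW}), the matrix $\mathsf T_L(z_\alpha)$ has nonnegative entries and column sums $\mathrm{tr}_{V_L}z_\alpha^X\le(L+1)z_\alpha^L$. The series therefore converges in operator norm on $\ell^1(\mathbb Z)$, and the Chebyshev recursion sums it to $[1+\zeta^2-\zeta\mathsf T(z_\alpha)]^{-1}$. After normalization,
\begin{eqnarray}
P(D)=\sum_d\big(\mathsf R_r^{m_r}\cdots\mathsf R_1^{m_1}\big)_{D,d}\;P_0(d),\label{thermal}\\
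\mathsf R_\alpha=(1+\zeta^2-2\zeta\cosh\beta_0\epsilon_\alpha)\,\big[1+\zeta^2-\zeta\mathsf T(e^{\beta_0\epsilon_\alpha})\big]^{-1}.
\end{eqnarray}
Here $P_0$ is the initial distribution of the imbalance of the zero modes, so $P_0(d)=\delta_{d,0}$ when $J$ is square and invertible. The fluxes enter (\ref{thermal}) only through the initial populations.

\section{Summary}

We have extended the exact solution of the fragmented Bose-Hubbard models from constant couplings to an exponential ramp of the tunnelling, on any bipartite graph and with any magnetic fluxes. The probability of each final imbalance from each initial level is the finite expression (\ref{main}), which depends on the tunnelling matrix only through the order of its singular values. It reduces to the product (\ref{law}) for atoms in the lower band, and sums to (\ref{thermal}) for an initial ideal gas. For the lower band we have also found the final many-body state (\ref{final}). We have not obtained the wavefunction at intermediate times, or the final amplitudes in closed form when the upper band is occupied.

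\end{document}
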